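# Completions and complete representations of infinite-dimensional cylindric algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that for every infinite ordinal $\alpha$ there is an atomic representable cylindric algebra of dimension $\alpha$ whose completion is not representable. This settles the infinite-dimensional case of a question raised by Monk in 1970. We also show that the strongly representable atom structures of dimension $\alpha$ do not form an elementary class, and that every first-order axiomatisation of the representable algebras has infinitely many non-canonical axioms. The algebras that are completely representable on weak spaces do not form an elementary class either. All four results also hold for diagonal-free, substitution, quasi-polyadic, and quasi-polyadic equality algebras, and all come from one construction of atom structures from graphs.

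## 1. Introduction

Algebraic logic studies collections of relations closed under operations that correspond to the connectives and quantifiers. Cylindric algebras of finite dimension $n$ correspond to logic with $n$ variables. First-order logic with its usual unlimited supply of variables corresponds to infinite dimension. In each dimension, the algebras *representable* by concrete relations form a variety [6].

Monk [15] constructed completions of Boolean algebras with operators and asked whether representability survives completion. For finite dimensions $n\ge3$, the following is known.

- Hodkinson showed that it need not survive [11].
- Hirsch and Hodkinson showed that the *strongly representable* atom structures, those with a representable complex algebra, do not form an elementary class [9].
- Bulian and Hodkinson showed that every axiomatisation of the representable algebras has infinitely many non-canonical axioms [2], following work of Hodkinson and Venema on relation algebras [12].

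See [10] for a survey. To our knowledge, all three statements have remained open in infinite dimension. In this paper we prove them.

The difficulty is that the finite-dimensional examples depend on a shortage of variables. By Henkin's neat embedding theorem, an algebra with infinitely many spare variables is representable. We overcome this by making each binary relation depend on a *key*, an infinite collection of auxiliary elements that occupies all but three of the variables. Different keys carry independent relations. So freeing a fourth variable discards the key, and with it all information about the relations.

A related work is McLean's treatment of complete representation by partial functions [14]. It reduces completeness to a question about atoms, builds representations from atoms, and tests completeness inside the Boolean algebras ${\downarrow}a$. (The underlying equivalence of complete and atomic representations goes back to [7].) Similarly, we build representations by assigning atoms to sequences, and we locate every failure of representability inside a single Boolean algebra ${\downarrow}p$.

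Several ingredients are borrowed. The passage from graphs to triangle conditions, with three layers of labels, is due to Hirsch and Hodkinson [8, 9], after Monk. The use of inverse limits is from [12]. Products of infinitely many disjoint sorts appear in Andréka's work [1], and the recovery of equality from a diagonal-free representation goes back to Johnson [13]. The independent labelling of keys is the new ingredient.

In Section 2 we give definitions and the results we quote. In Section 3 we construct the atom structures. In Section 4 we identify an obstruction to representability. In Section 5 we construct representations, which we use in Section 6 to prove our main results (Theorems 6.1–6.4). In Section 7 we list some open problems.

## 2. Algebras of relations and their representations

Throughout, $\alpha$ is an infinite ordinal. We write $u[i/z]$ for the sequence $u$ with its $i$th entry replaced by $z$.

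**Definition 2.1.** The **full set algebra** on a nonempty set $U$ is the Boolean algebra $\wp({}^\alpha U)$ with the following operations, for distinct $i,j<\alpha$:
$$\mathsf c_iX=\{u\mid u[i/z]\in X\text{ for some }z\in U\},\qquad \mathsf d_{ij}=\{u\mid u_i=u_j\},$$
$$\mathsf p_{ij}X=\{u\mid u\circ(i\,j)\in X\},\qquad \mathsf s^i_jX=\mathsf c_i(\mathsf d_{ij}\cap X).$$

These operations make up the **full signature**. We let $\sigma$ denote any signature consisting of the Boolean operations, all the $\mathsf c_i$, and any of the other three families. This covers the diagonal-free ($\mathsf c$), substitution ($\mathsf c,\mathsf s$), cylindric ($\mathsf c,\mathsf d$), quasi-polyadic ($\mathsf c,\mathsf s,\mathsf p$), and quasi-polyadic equality signatures.

**Definition 2.2.** A $\sigma$-algebra is **representable** if it embeds in a product of $\sigma$-reducts of full set algebras.

A **weak space** is the set $V$ of sequences in ${}^\alpha U$ that differ from a fixed sequence at finitely many indices. The operations above make sense on $\wp(V)$. A $\sigma$-algebra is **completely representable** if it has an embedding into a product of such algebras $\wp(V)$ that preserves all existing joins.

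We need the following standard result, due to Tarski in the cylindric case.

**Theorem 2.3** (see [6, 16, 17])**.** *An algebra of the full signature is representable if and only if it satisfies every equation valid in the full set algebras.*

We write $\operatorname{Cm}F$ for the complex algebra of an atom structure $F$, and call $F$ **strongly representable** if $\operatorname{Cm}F$ is representable. If a subalgebra of $\operatorname{Cm}F$ contains all singletons, then it is atomic, its existing joins are unions, and its **completion** is $\operatorname{Cm}F$.

We write $\mathfrak A^+$ for the canonical extension of a Boolean algebra with operators $\mathfrak A$. A sentence is **canonical** if its truth always passes from $\mathfrak A$ to $\mathfrak A^+$. We use the description of $\mathfrak A^+$ by saturated ultrapowers, which originates with Fine and van Benthem.

**Theorem 2.4** (see [5, §3.6])**.** *Let $\mathfrak A$ be a subalgebra of $\operatorname{Cm}F$. There is an ultrapower $F^*$ such that $\operatorname{tp}(f)=\{X\in\mathfrak A\mid f\in X^*\}$ defines a surjective bounded morphism from $F^*$ to the ultrafilter structure of $\mathfrak A$. Hence $\mathfrak A^+$ is isomorphic to the subalgebra of $\operatorname{Cm}F^*$ consisting of the unions of fibres of $\operatorname{tp}$.*

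Graphs are nonempty, undirected, and without loops unless we say otherwise. A **bounded morphism** of graphs is a homomorphism $\rho$ such that every neighbour of $\rho(x)$ is the image of a neighbour of $x$.

**Theorem 2.5.**

1. (Erdős [3]) *For all finite $k,r$, there is a finite graph of chromatic number greater than $k$ with no cycle of length at most $r$.*
2. (Hodkinson and Venema [12]) *For every finite $k$, there are finite graphs $H_0,H_1,\dots$ and surjective bounded morphisms $H_{n+1}\to H_n$ such that each $H_n$ has chromatic number greater than $k$ and no odd cycle of length at most $n$.*
3. (Ramsey) *For every finite $m$, there is a finite $R(m)\ge m$ such that every $m$-colouring of the pairs from a set of size $R(m)$ has a monochromatic triangle.*
4. (Erdős and Rado [4]) *Every colouring by countably many colours of the pairs from a set of size greater than $2^{\aleph_0}$ has a monochromatic triangle.*

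## 3. Atomicity

In this section we construct atom structures from graphs. Given a graph $\Gamma$, let $G$ be the graph on $\Gamma\times\{0,1,2\}$ in which $(\gamma,c)$ and $(\gamma',c')$ are adjacent when $c\ne c'$ or $\gamma$ is adjacent to $\gamma'$. We call $\Gamma\times\{c\}$ the $c$th **layer**.

Fix a set $I\supseteq\alpha$ of indices, a set $J$, and a symbol $\bullet\notin J$. We allow $I$ to be larger than $\alpha$ only to accommodate ultraproducts.

**Definition 3.1.** A **sorted set** is a set each of whose elements has a sort in $J\cup\{\bullet\}$.

- A **point** is an element of sort $\bullet$.
- A **key** is a subset consisting of exactly one element of each sort in $J$.
- A **slot** is a key together with an unordered pair of distinct points.
- A **triangle** is a key together with a set of three distinct points. It has three slots.

A **labelled set** is a sorted set with a label from $G$ on each slot. A triangle is **legal** if two of its three slots have adjacent labels.

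A **pattern** is a partition of $I$ whose set of classes has been made into a sorted set. The sort of an index is the sort of its class. A **diagram** is a pattern with its slots labelled. A sequence $u\colon I\to U$ in a labelled set has a diagram $\operatorname{dg}(u)$, which records the equalities between its entries, their sorts, and the labels of the slots within its range.

We restrict a pattern or diagram to a subset of $I$ by intersecting the classes with that subset, and discarding the classes that become empty together with the slots that involve them. The restriction to $I\setminus\{i\}$ is the **$i$-face**.

**Definition 3.2.** A **scheme** is a set $\mathcal P$ of patterns satisfying the following.

- **(S1)** Every pattern that agrees with a member of $\mathcal P$ outside a finite set of indices is in $\mathcal P$.
- **(S2)** If a member of $\mathcal P$ has a key, then outside some three indices, the sorts of the indices belong to $J$ and are pairwise distinct.
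- **(S3)** There is a designated $q_0\in\mathcal P$ that has a key and in which $0,1,2$ lie in three distinct points.

By (S2), a member of $\mathcal P$ that has a key has at most three points. If it has two points, it has at most two keys. If it has three points, then all its classes are singletons and each sort in $J$ occurs exactly once; we then call it a **triangle pattern**. Thus every member of $\mathcal P$ has at most three slots.

A face of a member of $\mathcal P$ has at most one slot. Indeed, if it has a slot, then adding a new point at the missing index must give a triangle pattern, by (S1) and (S2).

**Example 3.3.** The **standard scheme** has $I=\alpha$ and $J=\alpha\setminus\{0,1,2\}$. It consists of the patterns in which index $i$ has sort $i$ for all but finitely many $i$. In $q_0$, every $i\ge3$ has sort $i$.

To check (S2), take a finite $N\supseteq\{0,1,2\}$ such that every $i\notin N$ has sort $i$ and all indices in $N$ have sorts in $(N\cap J)\cup\{\bullet\}$. If there is a key, each of the $|N|-3$ sorts in $N\cap J$ occurs at an index in $N$. Choosing one such index for each sort leaves three indices over.

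**Definition 3.4.** The atom structure $F=F(\mathcal P,\Gamma)$ consists of the diagrams whose pattern is in $\mathcal P$ and whose triangle, if there is one, is legal. We call these diagrams **atoms**. For $X\subseteq F$ and distinct $i,j<\alpha$:

- $\mathsf c_iX$ is the set of atoms having the same $i$-face as some member of $X$;
- $\mathsf d_{ij}$ is the set of atoms in which $i$ and $j$ lie in the same class;
- $\mathsf p_{ij}X$ is obtained by interchanging the indices $i$ and $j$ in each member of $X$;
- $\mathsf s^i_jX=\mathsf c_i(\mathsf d_{ij}\cap X)$.

For the standard scheme we write $F(\Gamma)$.

**Lemma 3.5.** *An ultraproduct of structures $F(\Gamma_r)$ is isomorphic to $F(\mathcal P^*,\Gamma^*)$, where $\Gamma^*$ is the ultraproduct of the $\Gamma_r$ and the scheme $\mathcal P^*$ is the ultrapower of the standard scheme.*

*Proof.* Each element of $\mathcal P^*$ determines a pattern on the ultrapower $I^*\supseteq\alpha$, with sorts in $J^*\cup\{\bullet\}$. Condition (S1) is equivalent to closure under moving one index into another class or into a new class of any sort. This and (S2) are first-order conditions on indices, sorts, and patterns, since having a key just means that every sort in $J$ occurs. So $\mathcal P^*$ is a scheme by Łoś's theorem, with the image of $q_0$ as its designated pattern.

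A pattern with a slot has two points and one key, two points and two keys, or three points and one key. Each case is first-order, and in each case the slots of an ultraproduct pattern correspond to the at most three slots of almost all its factors. Hence the elements of the ultraproduct are exactly the legal labellings of members of $\mathcal P^*$. This correspondence respects faces, equalities, and transpositions. ∎

We now define subalgebras of $\operatorname{Cm}F$. Let $\mathfrak B$ be a field of subsets of $\Gamma$. Let $\chi(\mathfrak B)$ be the least size of a finite partition of $\Gamma$ into independent members of $\mathfrak B$, or $\infty$ if there is none. A subset of $G$ is **admissible** if its part in each layer corresponds to a member of $\mathfrak B$.

**Definition 3.6.** Let $q\in\mathcal P$ have exactly one slot, and let $X\subseteq F$. The **fibre** of $X$ over $q$ is the set of $g\in G$ such that $q$, labelled by $g$, belongs to $X$. A subalgebra of $\operatorname{Cm}F$ is **based on** $\mathfrak B$ if all fibres of its elements are admissible.

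For a set $Y$ of nodes of a graph, $\Diamond Y$ denotes the set of nodes with a neighbour in $Y$.

**Lemma 3.7.** *Suppose $\mathfrak B$ is closed under $\Diamond$. For a finite partition $\Pi$ of $G$ into admissible sets, call two atoms $\Pi$-alike if they have the same pattern and, on each slot, labels in the same block. Let $\mathfrak A(\Gamma,\mathfrak B)$ consist of the subsets of $F(\Gamma)$ that are closed under $\Pi$-alikeness for some such $\Pi$.*

*Then $\mathfrak A(\Gamma,\mathfrak B)$ is a subalgebra of $\operatorname{Cm}F(\Gamma)$ based on $\mathfrak B$. If $\mathfrak B$ contains all singletons, so does $\mathfrak A(\Gamma,\mathfrak B)$.*

*Proof.* Only closure under $\mathsf c_i$ needs an argument. The admissible sets are closed under $\Diamond$ in $G$. Let $X$ be closed under $\Pi$-alikeness, and let $\Pi'$ be the partition generated by $\Pi$ and the sets $\Diamond Y$ for $Y\in\Pi$.

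Suppose $f$ and $f'$ are $\Pi'$-alike and $h\in X$ has the same $i$-face as $f$. If that face has no slot, it is also the $i$-face of $f'$. Otherwise, let $g$ and $g'$ label its unique slot in $f$ and $f'$ respectively. Change the label on this slot of $h$ from $g$ to $g'$.

This can destroy legality only if $h$ has a triangle in which $g$ was adjacent to the label $g_1$ of another slot. In that case $g'$ has a neighbour in the $\Pi$-block of $g_1$, and we replace $g_1$ by that neighbour. We obtain an atom that is $\Pi$-alike with $h$ and has the same $i$-face as $f'$. So $f'\in\mathsf c_iX$. ∎

## 4. Obstructions

We now describe a configuration, lying below a single element, that prevents representability. It mentions only $\mathsf c_0,\mathsf c_1,\mathsf c_2$ and the Boolean operations.

**Definition 4.1.** Let $\nu\colon S\to C$ be a function, where $0\notin S$. An **obstruction of type $\nu$** in a $\sigma$-algebra consists of elements $p$ and $a^s_{ij}$, for $s\in S\cup\{0\}$ and $0\le i<j\le2$, satisfying the following.

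- **(O1)** $0\neq p=\mathsf c_1\mathsf c_2p\cdot\mathsf c_0\mathsf c_2p\cdot\mathsf c_0\mathsf c_1p$.
- **(O2)** For fixed $i,j$, the $a^s_{ij}$ are pairwise disjoint and have join $p$. Also $a^s_{ij}=p\cdot\mathsf c_ka^s_{ij}$, where $\{i,j,k\}=\{0,1,2\}$.
- **(O3)** $p\le\mathsf c_1a^s_{01}$ for $s\in S$, and $p\le\mathsf c_2a^0_{12}$ and $p\le\mathsf c_0a^0_{01}$.
- **(O4)** $a^0_{12}\cdot a^s_{01}=a^0_{12}\cdot a^s_{02}$ and $a^0_{01}\cdot a^s_{02}=a^0_{01}\cdot a^s_{12}$ for $s\in S\cup\{0\}$.
- **(O5)** $a^r_{01}\cdot a^s_{02}\cdot a^t_{12}=0$ whenever $r,s,t\in S$ and $\nu(r)=\nu(s)=\nu(t)$.

For finite $m$, an **$m$-obstruction** is one with $|C|=m$ and $|S|=R(m)$. Having an $m$-obstruction is expressible by a first-order sentence.

**Lemma 4.2.** *A representable $\sigma$-algebra has no $m$-obstruction. A completely representable $\sigma$-algebra has no obstruction with $C$ countable and $|S|>2^{\aleph_0}$.*

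*Proof.* Suppose otherwise. Choose a factor of the representation in which $p$ is nonempty, and a sequence belonging to $p$ there. Restrict to the sequences that agree with it outside $\{0,1,2\}$. This preserves $\mathsf c_0,\mathsf c_1,\mathsf c_2$, the Boolean operations, and the joins in (O2). So we may assume that the obstruction consists of subsets of $U^3$ and that those joins are unions.

By (O1), $p$ is a nonempty product $P_0\times P_1\times P_2$. By (O2), there are functions $\ell_{ij}\colon P_i\times P_j\to S\cup\{0\}$ such that $w\in p$ lies in $a^s_{ij}$ exactly when $\ell_{ij}(w_i,w_j)=s$.

Fix $x\in P_0$. For each $s\in S$, use (O3) to choose in turn $y_s\in P_1$, $z_s\in P_2$, and $x_s\in P_0$ with
$$\ell_{01}(x,y_s)=s,\qquad \ell_{12}(y_s,z_s)=0,\qquad \ell_{01}(x_s,y_s)=0.$$
Applying (O4) to $(x_s,y_t,z_t)$ and $(x_s,y_s,z_t)$ gives
$$\ell_{01}(x_s,y_t)=\ell_{02}(x_s,z_t)=\ell_{12}(y_s,z_t).$$
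Call this value $\ell(s,t)$. If $\ell(s,t)=0$, then (O4) gives
$$s=\ell_{01}(x,y_s)=\ell_{02}(x,z_t)=\ell_{01}(x,y_t)=t.$$

So we may order $S$ linearly and colour each pair $s<t$ by $\nu(\ell(s,t))$. For $r<s<t$ we have
$$(x_r,y_s,z_t)\in a_{01}^{\ell(r,s)}\cap a_{02}^{\ell(r,t)}\cap a_{12}^{\ell(s,t)}.$$
By (O5), there is no monochromatic triangle. This contradicts Theorem 2.5(3) or (4). ∎

The same proof applies if diagonal-free representations are allowed a different base set in each coordinate.

**Lemma 4.3.** *Let $(Y_s)_{s\in S}$ partition $G$ into nonempty sets. Let $\nu\colon S\to C$ be such that $\bigcup_{\nu(s)=c}Y_s$ is independent for each $c\in C$. Then the following sets form an obstruction of type $\nu$ in $\operatorname{Cm}F(\mathcal P,\Gamma)$.*

- *$p$ is the set of atoms whose pattern agrees with $q_0$ outside $\{0,1,2\}$ and in which $0,1,2$ have sort $\bullet$.*
- *$a^0_{ij}=p\cap\mathsf d_{ij}$.*
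- *For $s\in S$, $a^s_{ij}$ is the set of atoms in $p\setminus\mathsf d_{ij}$ whose slot on the points at $i$ and $j$ has its label in $Y_s$.*

*In particular, if $\Gamma$ is infinite and $l$-colourable, with $l$ finite, then $\operatorname{Cm}F(\mathcal P,\Gamma)$ has a $3l$-obstruction.*

*Proof.* An atom in $p$ has a unique key, which occupies the indices outside $\{0,1,2\}$. An atom in $\mathsf c_1\mathsf c_2p$ agrees with $q_0$ on those indices and has a point at $0$, and similarly for the other two factors in (O1). This gives (O1).

The $k$-face of an atom in $p$ records whether $i$ and $j$ are identified and, if not, the label between them. This gives (O2). Condition (O4) is immediate, and (O5) holds because triangles in atoms are legal.

For the first part of (O3), put a new point at index $1$ and give its slot with the point at $0$ a label in $Y_s$. If there is a further point, give the other new slot a label from a different layer. For the other two parts, identify two indices.

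Finally, if $\Gamma$ is infinite and $l$-colourable, then $G$ is infinite and $3l$-colourable. The colour classes can be refined to a partition into exactly $R(3l)$ nonempty sets. ∎

## 5. A representation

In this section $F=F(\mathcal P,\Gamma)$, for an arbitrary scheme $\mathcal P$. We first build a labelled set in which every possible change to one entry of a sequence is realised.

**Lemma 5.1.** *Let $\kappa\ge|I|+|F|$ be a cardinal. Let $\widehat G$ be $G$ with loops added at some nodes, possibly none. Suppose that for each $c<3$ there is a family $(\delta_{c,\xi})_{\xi<\kappa}$ in layer $c$ such that $\delta_{c,\xi}$ and $\delta_{c,\eta}$ are adjacent in $\widehat G$ whenever $\xi\ne\eta$.*

*Then for each $f_0\in F$ there are a labelled set $U$ and a sequence $o\colon I\to U$ with $\operatorname{dg}(o)=f_0$ such that:*

1. *every triangle of $U$ is legal with respect to adjacency in $\widehat G$;*
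2. *if $u\colon I\to U$ differs from $o$ at finitely many indices, $i<\alpha$, and $f\in F$ has the same $i$-face as $\operatorname{dg}(u)$, then $\operatorname{dg}(u[i/z])=f$ for some $z\in U$.*

*Proof.* Start with the labelled set of classes of $f_0$, and let $o_i$ be the class of $i$. We show how to meet one demand $(u,i,f)$ in a labelled set $U$ of size at most $\kappa$, while preserving (1).

If $i$ shares its class in $f$ with another index $j$, take $z=u_j$. Otherwise add a new element $z$ of the sort required by $f$. Let $Q=u[I\setminus\{i\}]$. The atom $f$ prescribes the labels of the slots within $Q\cup\{z\}$, consistently with the existing labels on $Q$. Choose an injection $\xi$ from the points of $U$ into $\kappa$.

*Case 1: $z$ is a point.* Consider a key $t$. At most two slots $(t,\{z,w\})$ have prescribed labels, because an atom with a key has at most three points. Choose a layer $c$ containing neither label. Give every other slot $(t,\{z,w\})$ the label $\delta_{c,\xi(w)}$.

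A new triangle has two slots involving $z$. If both are prescribed, it is a triangle of $f$. If exactly one is prescribed, their labels lie in different layers and so are adjacent. If neither is prescribed, their labels are adjacent in $\widehat G$ by hypothesis.

*Case 2: $z$ has a sort in $J$.* The new slots are those whose key $t$ contains $z$. Order the points linearly, with those in $Q$ first. Give every unprescribed new slot $(t,\{w,w'\})$, where $w<w'$, the label $\delta_{0,\xi(w)}$.

Consider a new triangle on $w<w'<w''$. Either it lies within $Q\cup\{z\}$ and is a triangle of $f$, or both its slots involving $w''$ are unprescribed. In the second case their labels are adjacent in $\widehat G$.

At any stage there are at most $\kappa$ demands. Meet them one at a time, and repeat this for $\omega$ rounds, taking unions at limits. A union may contain keys that lie in no earlier stage. Label their slots as in Case 2, with nothing prescribed. The size never exceeds $\kappa$. Every sequence in (2) is present after finitely many rounds, so every demand is met. ∎

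With no loops added, the lemma gives an atomic representation.

**Proposition 5.2.** *If $\Gamma$ has a clique of size $|I|+|F|$, then every subalgebra of $\operatorname{Cm}F$ containing the singletons is completely representable.*

*Proof.* Apply Lemma 5.1 to $f_0\in F$, with $\widehat G=G$ and a copy of the clique in each layer. Let $V$ be the set of sequences that differ from $o$ at finitely many indices, all in $\alpha$. Restriction to $\alpha$ identifies $V$ with a weak space.

By (S1) and property (1), $\operatorname{dg}(u)$ is an atom for every $u\in V$. So the map $X\mapsto\{u\in V\mid\operatorname{dg}(u)\in X\}$ preserves complements, arbitrary unions, diagonals, and transpositions. By property (2) it preserves each $\mathsf c_i$. It sends $\{f_0\}$ to a nonempty set, so the product of these maps over all $f_0$ is a complete representation. ∎

If there is no large clique, we use loops instead. This produces some illegal triangles, which we repair in a way that a given equation cannot detect.

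**Proposition 5.3.** *For every equation $\varepsilon$ valid in the full set algebras, there is a finite $k(\varepsilon)$ with the following property. For every scheme and every graph, $\varepsilon$ holds in each subalgebra of $\operatorname{Cm}F$ that is based on a field $\mathfrak B$ with $\chi(\mathfrak B)>k(\varepsilon)$.*

*Proof.* We may assume that $\varepsilon$ is $\tau_0=0$ and contains no $\mathsf s^i_j$. Let $N\subseteq\alpha$ be a finite set containing its indices, and let $r$ be the number of subterms of $\tau_0$. Put
$$k(\varepsilon)=2^{\,r\cdot|N|!}.$$
Suppose $\varepsilon$ fails in such a subalgebra. Write $[\![\tau]\!]$ for the value of $\tau$ under a falsifying assignment, and choose $f_0\in[\![\tau_0]\!]$.

*Choice of loops.* Let $T$ be the set of triangle patterns that agree with the pattern of $f_0$ outside $N$. In a triangle pattern all classes are singletons, each sort in $J$ occurs once, and $\bullet$ occurs three times. So any two members of $T$ differ by a permutation of $N$, and $|T|\le|N|!$.

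Let $q\in T$, and let $\mathsf c_i\tau$ be a subterm of $\tau_0$ such that $i$ has sort $\bullet$ in $q$. Define $Y(q,\mathsf c_i\tau)$ to be the set of $g\in G$ such that the $i$-face of $q$, labelled by $g$, is the $i$-face of an atom in $[\![\tau]\!]$. This set is admissible, because it is the fibre of $[\![\mathsf c_i\tau]\!]$ over the pattern obtained from $q$ by moving $i$ into one of the other points.

These sets cut each layer into at most $k(\varepsilon)$ admissible pieces. As $\chi(\mathfrak B)>k(\varepsilon)$, some piece of each layer contains an edge. So each layer $c$ contains adjacent nodes $\delta_c,\delta'_c$ that belong to exactly the same sets $Y(q,\mathsf c_i\tau)$.

Add loops at $\delta_0,\delta_1,\delta_2$, and apply Lemma 5.1 with the constant families $\delta_{c,\xi}=\delta_c$. This gives $U$ and $o$.

*Repair.* An illegal triangle of $U$ has two slots labelled by the same $\delta_c$. For each such triangle, choose one of these slots. Replacing its label by $\delta'_c$ would make that triangle legal.

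Let $V$ be the set of sequences $I\to U$ that agree with $o$ outside $N$. For $u\in V$, define an atom $f(u)$ as follows. If $\operatorname{dg}(u)$ is an atom, let $f(u)=\operatorname{dg}(u)$. Otherwise the range of $u$ is an illegal triangle, and we make the chosen replacement in $\operatorname{dg}(u)$. We do not alter $U$ itself.

We claim that for every subterm $\mathsf c_i\tau$ and every $u\in V$,
$$f(u)\in[\![\mathsf c_i\tau]\!]\iff \operatorname{dg}(u)\text{ has the same }i\text{-face as an atom in }[\![\tau]\!].\tag{$*$}$$
This is immediate if $f(u)$ and $\operatorname{dg}(u)$ have the same $i$-face. If they do not, their pattern $q$ is in $T$. The index $i$ then has sort $\bullet$, since deleting any other index of a triangle pattern leaves no key and hence no label. The two faces are labelled by $\delta_c$ and $\delta'_c$ for some $c$, and $Y(q,\mathsf c_i\tau)$ contains both or neither. This proves $(*)$.

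*Evaluation.* Identify $V$ with ${}^NU$, and interpret each variable $x$ in $\wp(V)$ by $\{u\mid f(u)\in[\![x]\!]\}$. We show by induction on subterms $\tau$ that the resulting value $\tau^V$ satisfies
$$u\in\tau^V\iff f(u)\in[\![\tau]\!].$$
The Boolean steps are clear. The step for $\mathsf d_{ij}$ holds because a repair does not change the pattern. The step for $\mathsf p_{ij}$ holds because the repair depends only on the range of $u$.

Suppose $u\in(\mathsf c_i\tau)^V$. Then some $u'=u[i/z]$ has $f(u')\in[\![\tau]\!]\subseteq[\![\mathsf c_i\tau]\!]$. The diagrams of $u$ and $u'$ have the same $i$-face, so two applications of $(*)$ give $f(u)\in[\![\mathsf c_i\tau]\!]$.

Conversely, suppose $f(u)\in[\![\mathsf c_i\tau]\!]$. By $(*)$ and Lemma 5.1(2), some $u'=u[i/z]$ has $\operatorname{dg}(u')\in[\![\tau]\!]$. This diagram is an atom, so it equals $f(u')$. Hence $u'\in\tau^V$ and $u\in(\mathsf c_i\tau)^V$.

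It follows that $o\in\tau_0^V$, so $\varepsilon$ fails in $\wp({}^NU)$. Taking inverse images under the restriction map ${}^\alpha U\to{}^NU$ shows that it fails in $\wp({}^\alpha U)$, a contradiction. ∎

**Corollary 5.4.** *Let $\mathfrak A$ be a subalgebra of $\operatorname{Cm}F(\mathcal P,\Gamma)$ based on $\mathfrak B$.*

1. *If $\chi(\mathfrak B)=\infty$, then $\mathfrak A$ is representable.*
2. *If a first-order sentence $\varphi$ holds in all representable $\sigma$-algebras, then there is a finite $k(\varphi)$, depending only on $\varphi$, such that $\chi(\mathfrak B)>k(\varphi)$ implies $\mathfrak A\models\varphi$.*

*Proof.* Part (1) follows from Proposition 5.3 and Theorem 2.3. In (2), the sentence $\varphi$ holds in all representable algebras of the full signature. By Theorem 2.3 and compactness, it follows from finitely many valid equations. Take the largest of their bounds. ∎

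## 6. Axiomatising the classes

We can now prove the main results. Each holds for every infinite $\alpha$ and every signature $\sigma$ of Section 2. We identify algebras and atom structures with their $\sigma$-reducts. The first result answers Monk's question.

**Theorem 6.1.** *There is an atomic representable $\sigma$-algebra whose completion is not representable. Even the diagonal-free reduct of the completion is not representable.*

*Proof.* Let $\Gamma$ consist of countably infinitely many disjoint edges, and let $\mathfrak B$ be its field of finite and cofinite sets. This field is closed under $\Diamond$. Every finite partition in $\mathfrak B$ has a cofinite block, which contains an edge. So $\chi(\mathfrak B)=\infty$.

By Lemma 3.7 and Corollary 5.4(1), the algebra $\mathfrak A(\Gamma,\mathfrak B)$ is representable. It contains the singletons, so it is atomic and has completion $\operatorname{Cm}F(\Gamma)$. As $\Gamma$ is infinite and $2$-colourable, the completion has a $6$-obstruction by Lemma 4.3. Lemma 4.2 finishes the proof. ∎

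**Theorem 6.2.** *The class of strongly representable atom structures for $\sigma$ is not closed under ultraproducts. Hence it is not elementary.*

*Proof.* Taking disjoint unions in Theorem 2.5(1), we obtain for each $r<\omega$ a graph $\Gamma_r$ of infinite chromatic number with no cycle of length at most $r$. Each $F(\Gamma_r)$ is strongly representable, by Corollary 5.4(1) with $\mathfrak B=\wp(\Gamma_r)$.

A nonprincipal ultraproduct $\Gamma^*$ of these graphs is infinite and has no cycles, so it is $2$-colourable. By Lemma 3.5, the corresponding ultraproduct of the $F(\Gamma_r)$ is $F(\mathcal P^*,\Gamma^*)$. Its complex algebra has a $6$-obstruction, so is not representable. ∎

**Theorem 6.3.** *Every first-order axiomatisation of the representable $\sigma$-algebras contains infinitely many non-canonical sentences.*

*Proof.* Suppose some axiomatisation contains only finitely many, and let $\psi$ be their conjunction. Choose a finite $l>\max(k(\psi),1)$. By Lemma 4.2 and compactness, there is a finite conjunction $\varphi$ of canonical axioms such that no model of $\varphi\wedge\psi$ has a $3l$-obstruction.

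Apply Theorem 2.5(2) with $k=\max(k(\varphi),2)$. Let $H$ be the inverse limit of the $H_n$, with adjacency defined coordinatewise. Lifting one coordinate at a time shows that the projections $\pi_n\colon H\to H_n$ are surjective bounded morphisms.

Each $H_n$ has an odd cycle, necessarily of length greater than $n$, so $H$ is infinite. An odd cycle of length $n$ in $H$ would give a closed walk of length $n$ in $H_n$, and hence an odd cycle of length at most $n$. So $H$ is $2$-colourable.

Let $\Gamma$ be the disjoint union of $H$ and the complete graph $K_l$. It is infinite and $l$-colourable. Let $\mathfrak B$ consist of the subsets of $\Gamma$ whose part in $H$ is $\pi_n^{-1}[Y]$ for some $n$ and $Y$. This field is closed under $\Diamond$, because the $\pi_n$ are bounded morphisms. A finite partition into independent members of $\mathfrak B$ induces a proper colouring of some $H_n$, so $\chi(\mathfrak B)>k(\varphi)$.

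Put $\mathfrak A=\mathfrak A(\Gamma,\mathfrak B)$. Then $\mathfrak A\models\varphi$, and so $\mathfrak A^+\models\varphi$.

By Theorem 2.4 and Lemma 3.5, we may regard $\mathfrak A^+$ as the subalgebra of $\operatorname{Cm}F(\mathcal P^*,\Gamma^*)$ consisting of the unions of fibres of $\operatorname{tp}$, where $\Gamma^*$ is an ultrapower of $\Gamma$. It is based on $\wp(\Gamma^*)$, and $\Gamma^*$ contains $K_l$. So $\mathfrak A^+\models\psi$ by Corollary 5.4(2).

It remains to find a $3l$-obstruction in $\mathfrak A^+$. Each $H_n$ is finite, so the ultrapowers of the $\pi_n$ send an element of $H^*$ to a compatible sequence, that is, to an element of $H$. Extending by the identity on $K_l$ and on the layer coordinate gives a surjective graph homomorphism $\operatorname{st}\colon G^*\to G$. The value $\operatorname{st}(g)$ is determined by which admissible sets $Y$ have $g\in Y^*$.

Refine a $3l$-colouring of $G$ to a partition into $R(3l)$ nonempty sets, and pull this back along $\operatorname{st}$. Lemma 4.3 gives a $3l$-obstruction in $\operatorname{Cm}F(\mathcal P^*,\Gamma^*)$.

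The algebra $\mathfrak A$ contains the sets $p$ and $p\cap\mathsf d_{ij}$ of $F(\Gamma)$. For each admissible $Y$, it also contains the set of atoms in $p$ whose label between $i$ and $j$ lies in $Y$. So $\operatorname{tp}(f)$ determines whether $f\in p^*$ and, if so, which of $0,1,2$ are identified and the images of the labels under $\operatorname{st}$. Every element of the obstruction therefore lies in $\mathfrak A^+$. This contradicts the choice of $\varphi$. ∎

Since Sahlqvist equations are canonical, none of these classes has a Sahlqvist axiomatisation.

We finish with complete representations. The classes axiomatised by McLean [14] are elementary. So are the completely representable polyadic algebras of infinite dimension, where infinitary operations are available [18]. For cylindric algebras, Hirsch and Hodkinson proved a non-elementarity theorem in every dimension at least three [7]. The next result concerns weak spaces and does not require diagonals.

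**Theorem 6.4.** *The class of completely representable $\sigma$-algebras is not elementary.*

*Proof.* Let $\Gamma$ be the disjoint union of the finite complete graphs and $(2^{\aleph_0})^+$ isolated nodes, and let $\mathfrak A=\operatorname{Cm}F(\Gamma)$. The graph $G$ has a proper colouring by countably many colours. Apply Lemma 4.3 to the partition of $G$ into singletons. By Lemma 4.2, $\mathfrak A$ is not completely representable.

Let $\lambda=|\alpha|+|F(\Gamma)|$. Choose an ultrafilter on the set of finite subsets of $\lambda$ that contains $\{e\mid\xi\in e\}$ for each $\xi<\lambda$. By Lemma 3.5, the ultrapower $\mathfrak A^*$ is a subalgebra of $\operatorname{Cm}F(\mathcal P^*,\Gamma^*)$ containing the singletons. Both $I^*$ and this atom structure have size at most $2^\lambda$.

For each finite $e\subseteq\lambda$, identify $\wp(e)$ with a clique of $\Gamma$. The functions $e\mapsto Z\cap e$, for $Z\subseteq\lambda$, then represent a clique of size $2^\lambda$ in $\Gamma^*$. By Proposition 5.2, $\mathfrak A^*$ is completely representable. It is elementarily equivalent to $\mathfrak A$. ∎

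## 7. Open problems

Our obstruction uses a Ramsey argument on a large finite set of points. It therefore does not resolve the cases where only a few additional dimensions are available.

**Problem 7.1.** For infinite $\alpha$, determine the finite $k\ge1$ for which the variety $\mathbf S\mathrm{Nr}_\alpha\mathrm{CA}_{\alpha+k}$ of subalgebras of neat reducts is closed under completions.

Proposition 5.2 assigns atoms only to sequences in weak spaces.

**Problem 7.2.** For signatures without diagonals, does Theorem 6.4 remain true if complete representations must use full spaces ${}^\alpha U$?
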